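# Global anomalies of the induced W gravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistent anomaly of induced $W_n$ gravity is integrated around closed loops of $W$ transformations on a compact Riemann surface. For ordinary gravity in genus at least two, the Beltrami condition $|\mu|<1$ makes all these periods vanish. We prove that for $n\ge3$ no uniform bound on the generalized Beltrami coefficients has this effect. On every surface, for every holonomy and for every bound, the periods fill the whole Wess–Zumino lattice. In positive genus they survive in every $C^\infty$ neighbourhood of $\mu=0$. The anomaly therefore cannot be removed even by a non-local counterterm, and the exponential of the classical induced action is single valued exactly when $c\in n(n^2-1)\mathbb Z$. The $W_3$ theory serves as an example.

## 1. Introduction

This letter deals with the finite form of the consistent anomaly of induced $W_n$ gravity. Abud, Ader and Cappiello [1], working in Zucchini's geometry [2], obtained for every $n$ a BRST cocycle $\sigma$ defined on any Riemann surface. Consistency makes $\int\sigma$ a closed one-form along the orbits of the $W$ symmetry. It does not decide whether this form has a single-valued primitive.

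For $n=2$ a primitive exists: Aldrovandi and Takhtajan [3] constructed the action in higher genus, for $|\mu|<1$ and any central charge. For general $n$ the induced action has been expressed through the Wess–Zumino–Witten functional [4,5], whose level is quantized [6]. The case $n=2$ shows that this quantization need not survive the Drinfeld–Sokolov constraints together with a bound on $\mu$. The bound $|\mu|<1$ is known not to be automatic for $W_3$ [7,8], and one might hope that imposing it, along with bounds on the higher spins, would restore the situation of $n=2$. We show that it does not, and we determine the periods exactly. A related homotopy problem, on the torus and without bounds on $\mu$, was posed by Etingof and Khesin [9].

Our constructions borrow rapid oscillations from convex integration [10], the semiclassical description of the $\mu$'s from Fock and Thomas [11], and the use of a spectral cover from Gaiotto, Moore and Neitzke [12]. The main new ingredient is a mechanism by which an $SL(2)$ block with a large Beltrami coefficient is hidden inside an $SL(n)$ structure whose coefficients are all small.

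## 2. Generalized projective structures

Let $\Sigma$ be a compact Riemann surface with canonical bundle $K$. Put $L=K^{(1-n)/2}$, fixing a spin structure if $n$ is even, and let $E$ be a flat $SL(n,\mathbb C)$ bundle. In a chart and a flat unimodular frame, a smooth section $\psi$ of $E\otimes L$ is a row vector with Wronski matrix $W=(\partial^{i-1}\psi_j)$. The determinant of $W$ is a function on $\Sigma$, and we call $\psi$ *nondegenerate* if it never vanishes.

Let $\mathcal P(E)$ be the set of sections with $\det W=1$. These are the generalized projective structures of [2] (see also [13]). Each $W$ identifies $E^*$ with the bundle $F$ of holomorphic $(n-1)$-jets of $L$, and defines

$$\Omega=\partial W\,W^{-1},\qquad \Omega^*=\bar\partial W\,W^{-1},\qquad \bar\partial\Omega-\partial\Omega^*+[\Omega,\Omega^*]=0. \tag{1}$$

The last equation contains the Ward identities. A holomorphic $\psi$ is called an *oper*.

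Put $e=\sum E_{i,i+1}$, $f=\sum i(n-i)E_{i+1,i}$ and $b_j=\mathrm{Tr}(e^{j-1}f^{j-1})$, where $E_{ij}$ are the matrix units. There is a unique lower unitriangular matrix $U$, polynomial in $\Omega$ and its derivatives, such that

$$\Omega^U\equiv U\Omega U^{-1}+\partial U\,U^{-1}=e+\sum_{j=2}^n\frac{\rho_j}{b_j}f^{j-1}. \tag{2}$$

The generalized Beltrami coefficients are

$$\mu_j=b_j^{-1}\,\mathrm{Tr}\,(f^{j-1}U\Omega^*U^{-1}),\qquad j=2,\dots,n.$$

In the gauge (2) the transition matrices do not depend on the fields and lie in the Borel subgroup of the principal $SL(2)$ [14]. Thus $\rho_2$ is a multiple of a projective connection, the other $\rho_j$ are $j$-differentials, and $\mu_j$ is a section of $K^{1-j}\otimes\bar K$. For $n=2$, $\mu_2$ is the Beltrami coefficient of $Z=\psi_2/\psi_1$. We fix a metric on $\Sigma$ and set

$$\mathcal P_\delta(E)=\{\psi\in\mathcal P(E):\ \sup|\mu_j|<\delta\ \text{ for all } j\}.$$

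Local division by $(\det W)^{1/n}$ defines $\mu_j$ for every nondegenerate $\psi$. It is a rational function of a finite jet of $\psi$, regular where $\det W\neq0$. It is unchanged when $\psi$ is multiplied by a constant invertible matrix or by a nowhere vanishing function.

## 3. BRST symmetry and periods

A $W$ transformation is a variation $\dot\psi$ tangent to $\mathcal P(E)$ [2]. Its ghost matrix is $C=\dot WW^{-1}$, and it acts on $A=\Omega\,dz+\Omega^*d\bar z$ by $\dot A=dC+[C,A]$. The covariant anomaly of [1] is

$$\sigma=3\,\mathrm{Tr}(\Omega^*\dot\Omega-C\,\bar\partial\Omega)\,dz\wedge d\bar z .$$

For any section $C'$ of $\mathrm{End}\,F$, eq. (1) and Stokes' theorem give

$$\int\mathrm{Tr}\,\Omega^*(\partial C'+[C',\Omega])\,dz\wedge d\bar z=-\int\mathrm{Tr}(C'\bar\partial\Omega)\,dz\wedge d\bar z. \tag{3}$$

Hence $\int\sigma=6\Theta$, with

$$\Theta=\int\mathrm{Tr}(\Omega^*\dot\Omega)\,dz\wedge d\bar z=\sum_j\int\mu_j\dot\rho_j\,dz\wedge d\bar z .$$

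The last form follows on passing to the gauge (2). The two extra terms are (3) with $C'=U^{-1}\dot U$, and the integral of $\mathrm{Tr}(\bar\partial U\,U^{-1}\dot\Omega^U)$. Both vanish, being traces of products of strictly lower triangular matrices.

Along a path in $\mathcal P(E)$ define $\Gamma_k=\frac{k}{2\pi i}\int\Theta\,dt$. Measure $\rho_2$ from a fixed reference connection. Up to the variation of a local functional, $\dot\Gamma_k=\frac k\pi\sum\int\rho_j\dot\mu_j\,d^2z$. So $\Gamma_k$ is the classical induced action, with stress tensor $T=-k\rho_2$. When the higher spin fields vanish, (1) reads

$$(\bar\partial-\mu_2\partial-2\partial\mu_2)T=\frac c{12}\partial^3\mu_2,\qquad c=6kb_2=k\,n(n^2-1).$$

Trivialize $F$ smoothly, which is possible because $SL(n,\mathbb C)$ is simply connected. A loop of nondegenerate sections then gives a map $g=W_tW_0^{-1}$ from $\Sigma\times S^1$ to $GL(n,\mathbb C)$. Its *degree* is

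$$\deg=\frac1{24\pi^2}\int\mathrm{Tr}\,\vartheta^3\in\mathbb Z,\qquad \vartheta=g^{-1}dg .$$

The degree is homotopy invariant, additive under products, and zero for triangular $g$.

The periods are given by the usual Wess–Zumino computation [6]. In the trivialization, $dA=A\wedge A$. Modulo total $t$-derivatives,

$$\Theta\simeq-\tfrac12\int\mathrm{Tr}(A\wedge\dot A)=\tfrac12\int\mathrm{Tr}(C\,A\wedge A).$$

Thus $6\oint\Theta\,dt=\int\mathrm{Tr}\,\hat A^3$, where $\hat A=A+C\,dt=g(\vartheta+A_0)g^{-1}$. Since $\mathrm{Tr}(\vartheta+A_0)^3=\mathrm{Tr}\,\vartheta^3-3\,d\,\mathrm{Tr}(\vartheta\wedge A_0)$, we obtain

$$\oint dt\int_\Sigma\sigma=24\pi^2\deg,\qquad \oint d\Gamma_k=-2\pi i\,k\deg . \tag{4}$$

The same formula covers a path whose ends merely carry the same fields. These ends differ by a parallel automorphism of $E$. Such automorphisms are the invertible elements of a complex algebra and form a connected group, so the path can be closed with $A$ kept constant.

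We shall build loops of nondegenerate sections, based at a point of $\mathcal P(E)$ and constant outside a disc. For these, $\det W$ has a unique $n$-th root equal to $1$ outside the disc. Dividing by it gives a loop in $\mathcal P(E)$ with the same $\mu_j$. The degree is also the same, since $W$ changes by a triangular factor. All our conditions are open, so loops may be smoothed in $t$.

## 4. Global anomalies

The question is which degrees occur when the $\mu_j$ are small.

For $n=2$, genus at least two and $|\mu_2|<1$, only degree zero occurs. In that case $Z_t$ is an equivariant local diffeomorphism, so $Z_t\circ D_t=Z_0$ for an isotopy $D_t$ of $\Sigma$. The map $D_1$ is conformal for the structure defined by $Z_0$ and isotopic to the identity, hence equal to it. The identity component of $\mathrm{Diff}(\Sigma)$ is contractible [15], so the loop contracts.

*From now on $n\geq3$. We shall prove the following for every $\delta>0$.*

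**(A)** *Let $\psi\in\mathcal P_\delta(E)$ be holomorphic on some open set, for instance an oper. Then $\mathcal P_\delta(E)$ contains a loop of degree one based at $\psi$ and constant outside an arbitrarily small disc.*

**(B)** *Let $\Sigma$ have positive genus and let $l\in\mathbb N$. There is a loop of degree one, based at an oper, along which every $\mu_j$ has $C^l$ norm less than $\delta$.*

**(C)** *For every flat bundle $E$, some point of $\mathcal P_\delta(E)$ is holomorphic on an open set.*

By (4), (A) and (C), *the periods of the anomaly on $\mathcal P_\delta(E)$ form exactly the group $24\pi^2\mathbb Z$, for every $\Sigma$, $E$ and $\delta$*. Consequently $\int\sigma$ is not the variation of any single-valued functional on $\mathcal P_\delta(E)$, local or not. Moreover $e^{\Gamma_k}$ is single valued there if and only if

$$k\in\mathbb Z,\qquad\text{that is,}\qquad c\in n(n^2-1)\,\mathbb Z. \tag{5}$$

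By (B), in positive genus condition (5) remains necessary if the theory is restricted to any $C^\infty$ neighbourhood of $\mu=0$.

## 5. Waves and blocks

*Constant coefficients.* Let $X(p)$ be a monic polynomial of degree $n$ and $P(p)$ any polynomial. A basis of solutions of

$$X(\partial)\psi=0,\qquad \bar\partial\psi=P(\partial)\psi \tag{6}$$

is nondegenerate. Before normalization, $\Omega$ is the companion matrix of $X$ and $\Omega^*=P(\Omega)$. Therefore $\mu_2$ is a constant $\ell_X(P)$, linear in $P$ and polynomial in the coefficients of $X$, with $\ell_X(p)=1$.

The tensor character of $\mu_j$ gives the following rescaling rule. Suppose that $\psi_N(z_N+w/N)$, written in suitable constant bases, converges smoothly to a basis of solutions of (6). Then $\psi_N$ is nondegenerate at $z_N$ for large $N$, and

$$\mu_2(z_N)\to\ell_X(P),\qquad \mu_j(z_N)=O(N^{2-j}). \tag{7}$$

The plane wave $(e^{\lambda_jw+\eta_j\bar w})_j$, with distinct $\lambda_j$, solves (6) with $X=\prod(p-\lambda_j)$ and $P(\lambda_j)=\eta_j$. Call its coefficient $\mu_2=m(\lambda,\eta)$. This function is linear in $\eta$ and invariant under simultaneous permutations of $\lambda$ and $\eta$. It is also invariant under a common shift of the $\lambda_j$, and

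$$m(\lambda,\lambda)=1,\qquad m(t\lambda,\eta)=t^{-1}m(\lambda,\eta). \tag{8}$$

Let $\omega=e^{2\pi i/n}$. For $\lambda_j=\omega^j\lambda_0$ and $\eta_j=\omega^{-j}\eta_0$, a cyclic permutation and (8) give $m=\omega^{-2}m$. Since $n\ge3$,

$$m(\omega^j\lambda_0,\ \omega^{-j}\eta_0)=0. \tag{9}$$

*Two colliding waves.* Let $\xi\in\mathbb C^n$ have $\xi_1=\xi_2$ and no other coincidence. Put $X=\prod(p-\xi_j)$. Let $R$ be the polynomial of degree $n-1$ with roots $\xi_2,\dots,\xi_n$ and $R'(\xi_1)=1$, and define $r(\xi)=\ell_X(R)$. Newton's interpolation formula shows that $(\lambda_1-\lambda_2)\,m(\lambda,\eta)$ is holomorphic near $\lambda=\xi$, with value $r(\xi)(\eta_1-\eta_2)$ there. In particular $r$ is rational, and invariant under shifts and dilations.

We can choose $\xi$ so that

$$r\neq0,\qquad \mathrm{Re}\,r<\tfrac12 . \tag{10}$$

If $r$ is not constant, it omits only finitely many values and this is clear. If $r$ is constant, then

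$$m(\lambda,\eta)-r\sum_{i<j}\frac{\eta_i-\eta_j}{\lambda_i-\lambda_j}$$

is a rational function of $\lambda$ without poles and of degree $-1$, so it vanishes. Taking $\eta=\lambda$ gives $r=2/(n(n-1))\le1/3$.

We fix $\xi$ as in (10) and put $\nu_*=(r-1)/r$. Then $|\nu_*|>1$.

*Blocks.* Block data consist of:

- a nondegenerate two-component function $\varphi$, with Beltrami coefficient $\nu$;
- a function $\Phi$ with $\partial\Phi\ne0$, with $\nu'=\bar\partial\Phi/\partial\Phi$;
- nowhere vanishing functions $h_3,\dots,h_n$.

They define

$$\psi_N=\big(\varphi\,e^{N\xi_1\Phi},\ h_3e^{N\xi_3\Phi},\dots,h_ne^{N\xi_n\Phi}\big). \tag{11}$$

We claim that $\psi_N$ is nondegenerate for large $N$, and that in the $C^\infty$ topology on compact sets

$$\mu_2\to\mu_\infty\equiv r\nu+(1-r)\nu',\qquad \mu_j\to0\quad(j\ge3). \tag{12}$$

To see this, consider $\psi_N(z+w/N)$. Divide out the values of the exponentials and of the $h_j$ at $z$, and expand $\varphi$ in the basis $\varphi(z),\ \partial\varphi(z)/N$. The result is a smooth function of $(z,w,1/N)$ up to $1/N=0$, where it equals

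$$\big(e^{\xi_1x},\ (w+\nu\bar w)e^{\xi_1x},\ e^{\xi_3x},\dots,e^{\xi_nx}\big),\qquad x=\partial\Phi(z)\,(w+\nu'\bar w).$$

This solves (6) with $P=\nu'p+(\nu-\nu')R$, where $X$ and $R$ are built from $\partial\Phi(z)\,\xi$. Since $N^{j-2}\mu_j(z)$ is a fixed smooth function of the $w$-jet at $w=0$, (12) follows. The argument is uniform in compact families. It also allows $\varphi$ and $h_j$ to depend on $N$, provided they converge smoothly.

For a loop of block data that is constant outside a disc, *the degree of $\psi_N$ equals that of $\varphi$* for large $N$. Indeed, after the $o(1)$ term is removed by a linear homotopy, $W(\psi_N)$ is a product of $\mathrm{diag}(W(\varphi),1)$ with constant and diagonal matrices.

*Insertion.* This step holds for $n=2$ as well. A *model loop* is a loop $v_t$ of nondegenerate functions on the plane, equal to $v=(1,z,\dots,z^{n-1})$ at $t=0,1$ and for $|z|\ge1$.

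Let $\psi$ be nondegenerate and holomorphic near $z=0$. In a suitable constant basis, $\psi_j=z^{j-1}(1+O(z))$. Put

$$\psi_t(z)=\psi(z)+(v_t-v)(z/\varepsilon)\,\mathrm{diag}(1,\varepsilon,\dots,\varepsilon^{n-1}). \tag{13}$$

In the coordinate $z/\varepsilon$, and after rescaling the components, $\psi_t$ tends smoothly to $v_t$ on the unit disc. For small $\varepsilon$ it is therefore a nondegenerate loop of the same degree. In $|z|\le\varepsilon$ it inherits any strict bound on $\sup|\mu_2|$, and $\mu_j=O(\varepsilon^{j-2})$ there.

*A loop for $n=2$.* For every $Q>1$ there is a two-component model loop of degree one with $\sup|\nu|<Q$.

Write $\zeta=\log z=s+i\theta$. Let $\beta(s)\in[0,1]$ be smooth, supported in $(-3,0)$ and equal to $1$ on $[-2,-1]$. For $0\le\tau\le1$ and real $M$ take $\varphi=(1,Z)$ with

$$Z=z\,\exp\int_0^s(\gamma-1)\,ds',\qquad \gamma=1+\tau\beta(s)(iM-1).$$

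Near the origin $Z$ is a multiple of $z$. Elsewhere $\partial_\zeta Z=(\gamma+1)Z/2$ and, in the coordinate $\zeta$, $\nu=(\gamma-1)/(\gamma+1)$. As $\mathrm{Re}\,\gamma\ge0$, the path is nondegenerate and $|\nu|\le1$.

At $\tau=1$, on the annulus $-2\le s\le-1$, we have $\varphi=\varphi^0B$ with $\varphi^0=(1,e^{i\theta+iMs})$ and $B$ a constant matrix. Choose a loop $G_t$ of $SU(2)$-valued functions, of degree one and independent of $M$, equal to $1$ at $t=0,1$ and outside a disc in this annulus. Replace $\varphi^0$ by $\varphi^0G_t$.

The determinant of this vector with its $\partial_\zeta$ derivative, and likewise with its $\bar\partial_\zeta$ derivative, is $\frac{iM}2e^{i\theta+iMs}+O(1)$. For large $M$ the loop is therefore nondegenerate, and $\nu\to1$ uniformly. The terms containing $\partial G_t$ can be removed from $W$ by a linear homotopy, so the degree is one. Running $\tau$ back to $0$ completes the model loop.

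*Compensation.* Suppose that block data have $\varphi$ and $\Phi$ holomorphic on a disc. We claim that there is a loop of block data based at them, constant outside this disc and with $\varphi_t$ of degree one, whose $\mu_\infty$ is arbitrarily small in $C^\infty$ on the disc.

Use $\Phi$, shifted by a constant, as the coordinate $z$. Insert the preceding loop into $\varphi$ by (13), with $1<Q<|\nu_*|$. Its Beltrami coefficient $\nu_t$ is supported in $|z|\le\varepsilon$, and $\sup|\nu_t/\nu_*|<1$. By the theorem of Ahlfors and Bers [16], the problem

$$\bar\partial F_t=\frac{\nu_t}{\nu_*}\,\partial F_t,\qquad F_t=z+O(1/z)\ \text{ at infinity},$$

has a unique solution. It is an orientation-preserving diffeomorphism of the plane, continuous in $t$ for the $C^\infty$ topology.

Since $F_t$ is univalent and holomorphic in $|z|>\varepsilon$, the area theorem gives $F_t-z=O(\varepsilon^2)$, with all derivatives, at a fixed distance from the origin. Set $\Phi_t=z+\chi_0(F_t-z)$, where $\chi_0$ is a fixed cutoff equal to $1$ near the origin. Where $\chi_0=1$ we have $\nu'=\nu_t/\nu_*$, so $\mu_\infty=0$ exactly. Elsewhere $\mu_\infty=O(\varepsilon^2)$ with all derivatives. This proves the claim.

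## 6. Loops of degree one

*Proof of (A).* By (13) it suffices to find a model loop of degree one with $\sup|\mu_2|<\delta$. We may assume $\delta<1$. The plan is to deform $v$ until it contains a block.

In the coordinate $\zeta$, $v$ is the plane wave with $\lambda=\kappa\equiv(0,1,\dots,n-1)$ and $\eta=0$. The plane waves with the same angular dependence have $\eta=\lambda-\kappa$, hence $\mu_2=1-m(\lambda,\kappa)$. Let

$$\mathcal Y=\{\lambda:\ \lambda_j\text{ distinct},\ |1-m(\lambda,\kappa)|<\delta\}.$$

This open set contains $\kappa$, and it is connected. Indeed, by (8) it is the image of $(\lambda,t)\mapsto t^{-1}m(\lambda,\kappa)\,\lambda$, where $|t-1|<\delta$ and $\lambda$ ranges over the connected Zariski open set on which $m(\lambda,\kappa)$ is defined and nonzero.

The wave with $\lambda^N=N\xi+(0,r,0,\dots,0)$ has the form (11), with

$$\Phi=\zeta+\bar\zeta,\qquad \varphi=(1,Z),\qquad Z=e^{r\zeta+(r-1)\bar\zeta},\qquad h_j=e^{-\kappa_j\bar\zeta}. \tag{14}$$

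Here $\nu'=1$ and $\nu=\nu_*$, so $\mu_\infty=0$. By (12), $\lambda^N\in\mathcal Y$ for large $N$.

We first make the data (14) holomorphic near a point $\zeta_0$. Put $y=\zeta-\zeta_0$. For any $\varepsilon>0$ there is a *logarithmic cutoff*: a function $\chi\in[0,1]$, equal to $1$ near $y=0$ and supported in $|y|<\varepsilon$, with $|y|\,|d\chi|\le\varepsilon$. Replace each of the functions $u=Z,\Phi$ by

$$(1-\tau\chi)\,u+\tau\chi\,\big(u(\zeta_0)+\partial u(\zeta_0)\,y\big),\qquad 0\le\tau\le1 .$$

On $|y|<\varepsilon$ its $\partial$ derivative is $\partial u(\zeta_0)+O(\varepsilon)$, and its $\bar\partial$ derivative is $(1-\tau\chi)\bar\partial u(\zeta_0)+O(\varepsilon)$. So $\nu$ and $\nu'$ are multiplied by the same factor, up to $O(\varepsilon)$, and $\mu_\infty=O(\varepsilon)$.

At $\tau=1$ both functions are holomorphic near $\zeta_0$. Perform the compensated loop there, and then run $\tau$ back to $0$. This is a loop of block data based at (14), with $|\mu_\infty|<\delta/2$ and independent of $N$. Now fix $N$ so large that $\lambda^N\in\mathcal Y$ and that the corresponding loop (11) has $|\mu_2|<\delta$ and degree one.

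It remains to reach the wave $\lambda^N$ from $v$. Choose a smooth path $\lambda(\tau)$ in $\mathcal Y$ from $\kappa$ to $\lambda^N$, and put

$$\psi_j=z^{\kappa_j}\exp\Big(2\int_0^s\big[\lambda_j(\tau\beta(s'/s_0))-\kappa_j\big]ds'\Big),\qquad 0\le\tau\le1 .$$

This equals $v$ for $|z|\ge1$, and $v$ times a constant diagonal matrix near the origin. As $s_0\to\infty$, its jet at each point, divided componentwise by its value, approaches uniformly the jet of a plane wave on the chosen path. For large $s_0$ it is therefore nondegenerate, with $|\mu_2|<\delta$.

At $\tau=1$ it is the wave $\lambda^N$, up to a constant diagonal matrix, on $-2s_0\le s\le-s_0$. Perform the block loop in this annulus and run $\tau$ back to $0$. The result is the required model loop. ∎

*Proof of (B).* We look for opers that already contain a block. Let $\alpha\neq0$ be a holomorphic one-form, and work in a closed disc where $\alpha=dz$. Shift $\xi$ so that $\sum\xi_j=0$. There are constants $q_j$ such that $\Lambda=e+\sum q_jf^{j-1}/b_j$ has eigenvalues $\xi_j$, because the coefficients of its characteristic polynomial depend triangularly on the $q_j$. Consider the opers

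$$\rho_2=\rho^0+N^2q_2\alpha^2,\qquad \rho_j=N^jq_j\alpha^j\quad(j\ge3),$$

where $\rho^0$ is a fixed holomorphic choice of $\rho_2$.

Divide the $i$-th row of $UW$ by $N^{i-1}$. The resulting matrix has first row $\psi$ and solves the linear system with coefficient $N\Lambda+N^{-1}\rho^0f/b_2$.

Every eigenvector of $\Lambda$ has a nonzero first component, since otherwise the rows of $\Lambda$ would force all its components to vanish in turn. Hence $\Lambda=S(\Xi+E_{12})S^{-1}$, where $\Xi=\mathrm{diag}\,\xi$ and $S$ has first row $(1,0,1,\dots,1)$. Write a fundamental solution as

$$S\,\mathrm{diag}(1,N^{-1},N^{-1/2},\dots,N^{-1/2})\;Y\,e^{N\Xi z}.$$

The system becomes

$$\partial Y=N[\Xi,Y]+\big(E_{12}+uE_{21}+O(N^{-1/2})\big)Y, \tag{15}$$

with $u$ holomorphic and independent of $N$.

Let $Y_0$ solve $\partial Y_0=(E_{12}+uE_{21})Y_0$, with $Y_0=1$ at the centre of the disc. It commutes with $\Xi$, and its upper block is the Wronski matrix of a holomorphic nondegenerate $\varphi$. Put $Y=Y_0(1+H)$. Then (15) follows from

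$$H_{ij}(z)=\int_{z_{ij}}^z e^{N(\xi_i-\xi_j)(z-z')}\,\big(\mathcal R\,(1+H)\big)_{ij}(z')\,dz',$$

where $\mathcal R=O(N^{-1/2})$ is the error term of (15) conjugated by $Y_0$. Take for $z_{ij}$ a point of the disc maximizing $\mathrm{Re}\,(\xi_i-\xi_j)z$, and integrate along segments. The exponential then has modulus at most one, so iteration gives a holomorphic solution $H=O(N^{-1/2})$.

On a smaller disc $\partial Y$ is bounded, by Cauchy's estimate. Eq. (15) then shows that $Y_{ij}=O(1/N)$ whenever $\xi_i\ne\xi_j$. In the corresponding basis of solutions,

$$\psi_j=\Big(Y_{1j}+N^{-1/2}\sum_{i\ge3}Y_{ij}\Big)e^{N\xi_jz}.$$

After its last $n-2$ components are multiplied by $N^{1/2}$, this has the form (11), with $\Phi=z$, a block $\varphi_N\to\varphi$, and $h_j\to1$.

Choose a compensated loop $(\varphi_t,\Phi_t)$ based at $(\varphi,z)$ whose $\mu_\infty$ has $C^l$ norm less than $\delta/2$. In the oper, replace $\varphi_N$ by $\varphi_N+\varphi_t-\varphi$ and $\Phi$ by $\Phi_t$. By (12), for large $N$ this is a loop of degree one with the required bounds. ∎

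## 7. Arbitrary holonomy

We now prove (C). On the sphere $E$ is trivial and $v$ is a global oper, so we assume positive genus.

Choose a holomorphic $n$-differential $q$ with simple zeros. Let $\tilde\Sigma$ be the cover $\lambda^n=q$, on which $\lambda$ is a holomorphic one-form with local branches $\lambda_j=\omega^j\lambda$. Around the zeros take disjoint discs where $q=z\,dz^n$, and put $u_j=\int_0^z\lambda_j$. In genus one there is no zero, and we use one arbitrary disc with $q=dz^n$.

*Phases.* Add to $\lambda-\bar\lambda$ a closed imaginary form, vanishing over the discs and smaller than $\varepsilon|\lambda|$ elsewhere, so that all periods lie in $2\pi i\,\mathbb Q$. This is possible because forms vanishing over the discs span $H^1(\tilde\Sigma,\mathbb R)$. By subtracting the average over the deck group, we keep the sum over the sheets equal to zero.

Let $\Phi^0$ be an imaginary primitive of this form. Put $\Phi=\Phi^0+\chi\bar u$, with a logarithmic cutoff $\chi$ in each disc. If $N$ is a multiple of a suitable integer, $e^{N\Phi}$ is single valued on $\tilde\Sigma$, and the product of its $n$ branches is constant. Moreover

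$$\mathrm{Re}\,\Phi_j=\chi\,\mathrm{Re}\,u_j,\qquad \partial\Phi_j=\lambda_j+O(\varepsilon|\lambda|),\qquad \bar\partial\Phi_j=-(1-\chi)\bar\lambda_j+O(\varepsilon|\lambda|).$$

By (8), (9) and continuity, for small $\varepsilon$ the $\partial\Phi_j$ are distinct away from the zeros of $q$, and $|m(\partial\Phi,\bar\partial\Phi)|<\delta/2$. Choose $R_0$ so that $\chi=1$ on $|z|\le3R_0$. Near a zero, $\Phi_j=u_j+ic_0$ in this region, with a real constant $c_0$ common to all the sheets.

*Amplitudes near a zero.* Let $\mathbf y(x)$ be a basis of solutions of $y^{(n)}=xy$. We use the classical theorem on irregular singular points [17]. Around each direction there is a sector with a basis of solutions

$$y_j=x^{-(n-1)/2n}\,e^{u_j(x)}\,(1+o(1)),\qquad x\to\infty .$$

Cover all directions by finitely many such sectors, labelled by $I$. Arrange that only consecutive sectors meet, and that the $\mathrm{Re}\,u_j$ are strictly ordered on each overlap.

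Write $\mathbf y=\sum_j v^I_j\,y^I_j$ with constant vectors $v^I_j$, and put $a^I_j(z)=z^{-(n-1)/2n}v_j^I$. On an overlap, $y^I_j-y^J_j$ is a combination of solutions smaller than $y^J_j$. Therefore $a^I_j-a^J_j$ is a combination of the $a^J_i$ with $\mathrm{Re}\,u_i>\mathrm{Re}\,u_j$.

Patch the $a^I_j$ by an angular partition of unity into a frame $a_j$ of $E\otimes L$, defined on the part $|z|\geq R_0$ of the disc. The transitions are unitriangular, so

$$D=\det(a_1,\dots,a_n)\prod_{i<j}(\lambda_j-\lambda_i)$$

is a nonzero constant. We scale $\mathbf y$ to make $D=1$. In genus one we simply take constant $a_j$, with $D=1$, on the whole disc.

*Extension.* Frames labelled by the sheets and satisfying $D=1$ form a bundle with fibre $SL(n,\mathbb C)$ over the complement of the discs. This fibre is connected and simply connected. Hence the $a_j$ extend smoothly over that complement, whatever $E$ may be. Define

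$$\psi'_N=\sum_j a_j\,e^{N\Phi_j}.$$

Near any point, each $a_j(z)$ is a combination of those $a_i(z')$ for which $\mathrm{Re}\,\Phi_i\ge\mathrm{Re}\,\Phi_j$. In the discs this is the triangularity just noted, and elsewhere all the real parts vanish.

Expand $\psi'_N(z_N+w/N)$ in the basis $e^{N\Phi_i(z_N)}a_i(z_N)$. The off-diagonal contributions are $O(1/N)$ times bounded exponentials. So for $z_N\to z$ the limit is the plane wave with exponents $(\partial\Phi(z),\bar\partial\Phi(z))$.

*Gluing.* Near a zero, take the holomorphic function

$$\psi''_N=e^{iNc_0}\,N^{(n-1)/(2n+2)}\;\mathbf y\big(N^{n/(n+1)}z\big).$$

On $R_0\le|z|\le2R_0$ it equals $\sum_j a^I_je^{N\Phi_j}(1+o(1))$ in the sector $I$. It has the same rescaled limit as $\psi'_N$, in the same basis. Indeed $a^I_j$ differs from $a_j$ only on overlaps, where the strict ordering makes the extra terms exponentially small.

Interpolate from $\psi''_N$ to $\psi'_N$ across this annulus with a fixed radial cutoff, and call the resulting global section $\psi_N$. In genus one put $\psi_N=\psi'_N$. The rescaled limits are unchanged. By (7) and compactness, for large $N$ the section $\psi_N$ is nondegenerate and has all $|\mu_j|<\delta$. It is holomorphic on $|z|<R_0$.

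It remains to normalize. Away from the discs $|z|<R_0$ around the zeros, the rescaled limit and $D=1$ give

$$\det W(\psi_N)=N^{n(n-1)/2}\prod_je^{N\Phi_j}\left(\prod_{i<j}\frac{\partial\Phi_j-\partial\Phi_i}{\lambda_j-\lambda_i}+o(1)\right).$$

Inside those discs the Wronskian is constant, because $y^{(n)}=xy$ has no term in $y^{(n-1)}$. Thus $\det W$ is a constant times a function uniformly close to $1$, and it has a global $n$-th root. Dividing by this root gives the required point of $\mathcal P_\delta(E)$. ∎

## 8. The induced $W_3$ gravity

For $n=3$ the matrix $U$ changes only the last row and the first column of $\Omega^*$. Our $\mu_2$ and $\mu_3$ are therefore the fields $\mu^z_{\bar z}$ and $\mu^{zz}_{\bar z}$ of [1].

For $X=p^3-\rho_2p-\rho_3$ and $P$ of degree at most two, $\ell_X(P)$ is the coefficient of $p$ in $P$. Taking $\xi=(1,1,-2)$ gives $R=(p^2+p-2)/3$, so that $r=1/3$ and $\nu_*=-2$. The block configuration

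$$\psi_N=\big(\varphi_1e^{N\Phi},\ \varphi_2e^{N\Phi},\ e^{-2N\Phi}\big)$$

has, to leading order in $N$,

$$\mu_2=\frac{\nu+2\nu'}3,\qquad \mu_3=\frac{\nu-\nu'}{3N\,\partial\Phi},\qquad \rho_2=3N^2(\partial\Phi)^2,\qquad \rho_3=-2N^3(\partial\Phi)^3 .$$

The mechanism is visible in these formulas. The block can wind while $|\nu|$ stays below any prescribed $Q>1$. For $Q<2$, the compensating coefficient $\nu'=-\nu/2$ still belongs to an ordinary quasiconformal map, and it cancels $\mu_2$. The spin three coefficient is suppressed by $1/N$. Condition (5) becomes

$$c\in24\,\mathbb Z .$$

It is shown in [1] that the $W_3$ anomaly of Ooguri, Schoutens, Sevrin and van Nieuwenhuizen [4] agrees with $\sigma$ up to normalization, total derivatives and the variation of a local term. The last two contribute nothing along a loop that is constant outside a chart, so their anomaly has nonzero periods along our loops as well. For $n=2$, Ader, Biet and Noirot [8] reduced the Wess–Zumino term to a boundary term. Our loops show that for $n\ge3$ no such reduction to a single-valued functional is possible, even at small $\mu$.

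These results concern the classical action on the space of solutions of (1). No bound is imposed on the currents $\rho_j$, which are large along our loops, so there is no conflict with formal perturbation theory about a fixed oper. We have not considered quantum corrections to (5). Whether (B) holds on the sphere, or for a prescribed holonomy, remains open.
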